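\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\fg}{f_{\mathrm{grid}}}
\newcommand{\cKT}{c_{\mathsf{KT}}}
\newcommand{\cR}{c_{\mathsf{R}}}

\begin{document}
\title{Brambles of congestion one in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polynomially large directed treewidth is known to force a large bramble of congestion two. No bound on directed treewidth forces a large bramble of congestion one, that is, one whose elements are vertex-disjoint. Campos, Lopes, Nogueira, and Sau asked in which classes of digraphs such a bound exists and when it is polynomial.

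We answer both questions for all classes given by a hereditary condition on the underlying graph: a bound exists if and only if some grid is excluded as an induced minor, and then it is polynomial. When the tree-independence number is bounded, we show that the optimal bound for a bramble of size $k$ is $\Theta(k\sqrt{\log k})$. This covers semicomplete digraphs, for which the previous bound was doubly exponential.
\end{abstract}

\section{Introduction}

A \emph{bramble} in a digraph is a family of strongly connected subgraphs in which every two members share a vertex or are joined by an arc in each direction. Its \emph{size} is the number of members, and its \emph{order} is the least size of a vertex set meeting all members. Its \emph{congestion} is the largest number of members containing a common vertex. Reed~\cite{Reed} showed that the maximum order of a bramble is within a constant factor of the directed treewidth of Johnson, Robertson, Seymour, and Thomas~\cite{JRST}. A bramble of large order can be very complicated, however, and applications to routing and packing call for brambles of small congestion.

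Such brambles exist by the Directed Grid Theorem of Kawarabayashi and Kreutzer~\cite{KK}. It provides a function $\fg$ such that every digraph of directed treewidth at least $\fg(m)$ has the cylindrical grid of order $m$ as a butterfly minor. The first polynomial bound for brambles is due to Masa\v{r}\'ik, Pilipczuk, Rz\k{a}\.zewski, and Sorge~\cite{MPRS}, who obtained size $k$ and congestion $8$ from directed treewidth $\Oh(k^{48}\log^{13}k)$ and asked how far the congestion can be lowered. Campos, Lopes, Nogueira, and Sau~\cite{CLNS} reached congestion $2$ with the bound $\Oh(k^{96}\log^{23}k)$. More recently, Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS} announced that $\fg$ itself can be taken to be a polynomial.

This leaves congestion one. Brambles of congestion one are also known as \emph{strong complete minors}~\cite{AGSW}. Cylindrical grids contain no large ones, so the digraph has to be restricted. The authors of~\cite{CLNS} ask for which classes large directed treewidth forces a large bramble of congestion one, and when the bound is polynomial. They single out semicomplete digraphs. There the known bound goes through the $k$-triples of Fradkin and Seymour~\cite{FS} and is doubly exponential.

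Our first result says that an induced grid minor is the only obstacle.

\begin{theorem}\label{thm:dichotomy}
Let $k\ge2$ and $r\ge1$, and let $G$ be a digraph of directed treewidth at least $\fg(48k^2r)$. Then $G$ has a bramble consisting of $k$ vertex-disjoint cycles, or the underlying graph of $G$ has the $r\times r$ grid as an induced minor.
\end{theorem}

For a class $\Cc$ of graphs, let $f_\Cc(k)$ be the least $t$ such that every digraph with underlying graph in $\Cc$ and directed treewidth at least $t$ has a bramble of size $k$ and congestion one. We put $f_\Cc(k)=\infty$ if there is no such $t$.

\begin{theorem}\label{thm:class}
For a hereditary class $\Cc$ of graphs, the following are equivalent:
\begin{enumerate}[(i)]
\item $f_\Cc$ is bounded by a polynomial;
\item $f_\Cc(7)$ is finite;
\item for some $r$, no graph in $\Cc$ has the $r\times r$ grid as an induced minor.
\end{enumerate}
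\end{theorem}

The polynomial in (i) relies on the preprint~\cite{CILNS} and has a very large degree. With~\cite{KK} alone, the theorem holds with (i) replaced by the finiteness of all values $f_\Cc(k)$.

For a wide range of classes we avoid the Directed Grid Theorem altogether and find the exact order of growth. The \emph{tree-independence number}~\cite{DMS} of a graph is the least $\alpha$ such that the graph has a tree decomposition in which no bag contains an independent set of size $\alpha+1$. It is at most the independence number, and it equals one for complete graphs and, more generally, for chordal graphs.

\begin{theorem}\label{thm:tight}
There are constants $C,c>0$ with the following properties.
\begin{enumerate}[(a)]
\item Let $k\ge2$. If the underlying graph of a digraph $G$ has tree-independence number at most $\alpha$ and $\dtw(G)\ge C\alpha^{11}k\sqrt{\log k}$, then $G$ has a bramble of size $k$ and congestion one.
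\item For every sufficiently large $k$ there is a tournament of directed treewidth at least $c\,k\sqrt{\log k}$ with no bramble of size $k$ and congestion one.
\end{enumerate}
\end{theorem}

In particular, the optimal bound for semicomplete digraphs is $\Theta(k\sqrt{\log k})$.

In general digraphs, a strongly connected digraph has the Erd\H{o}s--P\'osa property for butterfly minors only if it is a butterfly minor of a cylindrical grid~\cite{AKKW}. In the classes above this restriction disappears.

\begin{corollary}\label{cor:EP}
Let $\Cc$ be a hereditary class satisfying condition (iii) of Theorem~\ref{thm:class}, let $G$ be a digraph with underlying graph in $\Cc$, and let $H$ be any digraph on $h$ vertices.
\begin{enumerate}[(a)]
\item If $\dtw(G)\ge f_\Cc(2h)$, then $H$ is a butterfly minor of $G$.
\item If $H$ is strongly connected, then for every $m\ge1$ either $G$ has $m$ disjoint subgraphs containing $H$ as a butterfly minor, or a set of at most $m\cdot f_\Cc(2hm)$ vertices meets all such subgraphs.
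\end{enumerate}
\end{corollary}

These results do not improve the bounds for general digraphs. In particular, we do not determine the growth of $\fg$, nor whether directed treewidth $k^2\operatorname{polylog}k$ always forces a bramble of size $k$ and congestion two. It would also be interesting to know whether $f_\Cc$ is almost linear for every class in Theorem~\ref{thm:class}.

Several earlier results are close to ours or supply ideas. Theorem~\ref{thm:class} is a directed counterpart of a theorem of Campbell et al.~\cite{Campbell}, who related excluded planar induced minors to treewidth being bounded in terms of the Hadwiger number. Building a clique from many crosses in a wall is the standard step in flat wall theorems~\cite{RS13,GKKK}. In digraphs those theorems give butterfly minors, which is not enough here: subdividing every arc preserves butterfly minors but destroys all large brambles of congestion one. We therefore use chords of the wall in two ways, as crosses and as the arcs joining members of the bramble.

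Axenovich, Gir\~ao, Snyder, and Weber~\cite{AGSW} proved that a tournament of minimum out-degree $\Omega(k\sqrt{\log k})$ has a strong complete minor on $k$ branch sets, and that this is tight. Theorem~\ref{thm:tight}(b) uses the usual random construction for such bounds. Part (a) does not reduce to their result, because a tournament of large directed treewidth need not have a subtournament of minimum out-degree two. An example is a transitive tournament with a reversed matching between its first and last vertices. The idea of applying the Kostochka--Thomason theorem to an auxiliary graph of connected subgraphs comes from Reed and Wood~\cite{RW} and from~\cite{MPRS}. Lemma~\ref{lem:linked} adapts the free-set argument that is standard for tangles~\cite{RS10}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:tools} develops the tools for chords of walls and for dense linked sets. Section~\ref{sec:main} contains the proofs of the statements above.

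\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,a+1,\dots,b\}$. Logarithms are binary.

\paragraph{Basics.}
Digraphs are finite and have no loops or parallel arcs, but may have cycles of length two. Paths and cycles in digraphs are directed. The \emph{underlying graph} is the simple graph obtained by forgetting directions. For a vertex set $R$, we let $N^-(R)$ be the set of vertices outside $R$ with an arc into $R$, and define $N^+(R)$ symmetrically. Both $|N^-(\cdot)|$ and $|N^+(\cdot)|$ are submodular. For $|A|=|B|$, a \emph{linkage} from $A$ to $B$ is a family of $|A|$ vertex-disjoint paths from $A$ to $B$.

A graph $J$ is an \emph{induced minor} of a graph $\Gamma$ if there are disjoint connected sets $(X_v)_{v\in V(J)}$ in $\Gamma$ such that, for distinct $u$ and $v$, an edge joins $X_u$ and $X_v$ exactly when $uv\in E(J)$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. A \emph{butterfly minor} of a digraph arises from a subgraph by repeatedly contracting an arc that is the only arc leaving its tail or the only arc entering its head.

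We use directed treewidth only through the cited statements in this section.

\begin{theorem}[\cite{Reed,JRST}]\label{thm:duality}
There is a constant $\cR$ such that, for every digraph $G$, the maximum order of a bramble in $G$ lies between $(\dtw(G)+1)/\cR$ and $\cR(\dtw(G)+1)$. If $G$ arises from a graph $\Gamma$ by replacing every edge with two opposite arcs, then $\dtw(G)$ equals the treewidth of $\Gamma$.
\end{theorem}

\paragraph{Walls.}
\begin{definition}
A \emph{wall of order $m$} consists of disjoint cycles $C_1,\dots,C_m$ and disjoint paths $P_1,\dots,P_{2m}$ such that
\begin{itemize}
\item every \emph{crossing} $X_{i,j}=C_i\cap P_j$ is a nonempty path;
\item on each $C_i$ the crossings appear in the cyclic order $X_{i,1},\dots,X_{i,2m}$;
\item $P_j$ meets the cycles in the order $C_1,\dots,C_m$ for odd $j$, and in the reverse order for even $j$.
\end{itemize}
\end{definition}

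In a butterfly minor model of the cylindrical grid, each grid vertex is represented by an in-tree and an out-tree with a common root. The cycle and the path through that vertex therefore lift to a cycle and a path that meet in a single subpath. So the Directed Grid Theorem has the following form.

\begin{theorem}[\cite{KK}; polynomial bound in~\cite{CILNS}]\label{thm:grid}
Every digraph of directed treewidth at least $\fg(m)$ contains a wall of order $m$. The function $\fg$ can be chosen to be a polynomial.
\end{theorem}

\paragraph{Density and packing.}
\begin{theorem}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:KT}
There is a constant $\cKT\ge1$ such that, for $k\ge2$, every graph of average degree at least $\cKT k\sqrt{\log k}$ has a $K_k$ minor.
\end{theorem}

\begin{theorem}[Chv\'atal and Szemer\'edi~\cite{CS}]\label{thm:CS}
Every digraph with $n$ vertices and minimum out-degree at least $d>0$ has a cycle of length at most $2n/(d+1)$.
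\end{theorem}

\begin{lemma}[Amiri, Kawarabayashi, Kreutzer, and Wollan~{\cite[Lemma~4.2]{AKKW}}]\label{lem:AKKW}
Let $H$ be strongly connected and let $\dtw(G)\le w$. For every $m$, either $G$ has $m$ disjoint subgraphs containing $H$ as a butterfly minor, or a set of at most $m(w+1)$ vertices meets all such subgraphs.
\end{lemma}

\section{Tools}\label{sec:tools}

Section~\ref{sec:chords} shows that, in the absence of an induced grid minor, every large part of a wall has a long chord. It also shows how such a chord lets two paths exchange places or touch. Section~\ref{sec:dense} finds a linked set inside any set that meets all members of a bramble, and extracts a bramble of congestion one from a dense digraph.

\subsection{Chords of a wall}\label{sec:chords}

Fix a wall of order $m$ in a digraph $G$. We picture the cycles as rows, numbered from top to bottom and directed to the right, and the paths as columns. Odd columns are \emph{down-columns} and even columns are \emph{up-columns}.

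A \emph{step} goes from a position $(i,j)$ to $(i,j+1)$, or to $(i+1,j)$ if $j$ is odd, or to $(i-1,j)$ if $j$ is even. A \emph{route} is a sequence of distinct positions joined by steps. Each crossing is a subpath of both its row and its column, so a route lifts to a path of the wall containing the crossings at all its positions. Routes without a common position lift to disjoint paths.

For $i<m$ and $j<2m$, the \emph{cell} $K_{i,j}$ consists of the vertices of $X_{i,j}$, the vertices of $C_i$ strictly between $X_{i,j}$ and $X_{i,j+1}$, and the vertices of $P_j$ strictly between $X_{i,j}$ and $X_{i+1,j}$. The cells are disjoint and connected in the underlying graph. Cells that are consecutive in a row or in a column are adjacent. Every vertex of $K_{i,j}$ lies on the lift of a single step inside the square $\{i,i+1\}\times\{j,j+1\}$.

A \emph{long chord} is an arc of $G$ whose ends lie in cells $K_{i,j}$ and $K_{i',j'}$ with
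\[
\max(|i-i'|,|j-j'|)\ge7 .
\]

\begin{lemma}[Finding a chord]\label{lem:chord}
Suppose that the underlying graph of $G$ does not have the $r\times r$ grid as an induced minor. Then every block of $15r\times15r$ consecutive cells contains both ends of a long chord.
\end{lemma}
\begin{proof}
Divide the block into $r^2$ squares of $15\times15$ cells. In each square, take the union of the cells in its central row and central column. These $r^2$ sets are disjoint and connected, and the sets of two squares with a common side are adjacent. Since they do not form an induced minor model of the grid, some arc joins the sets of two squares without a common side.

If these squares are two or more apart in some coordinate, the cells containing the ends of the arc differ by at least $16$ in that coordinate. Otherwise the squares are diagonal neighbours. The central row of one is then at distance at least $8$ from every row of the other, and the same holds for columns. In both cases the arc is a long chord.
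\end{proof}

\begin{definition}
A \emph{station} is a rectangle $[a,b]\times[c,d]$ of positions, together with a long chord whose ends lie in cells indexed by $[a+4,b-5]\times[c+4,d-5]$. A path is \emph{inside} the station if it uses only that chord and lifts of steps within the rectangle.
\end{definition}

\begin{lemma}[Using a chord]\label{lem:station}
Inside a station there is a pair of disjoint paths of each of the following kinds.
\begin{description}
\item[Pass.] One path runs from $X_{a,c}$ to $X_{a,d}$, and the other from $X_{b,c}$ to $X_{b,d}$.
\item[Touch.] The paths run as in a pass, and each contains one end of the chord.
\item[Swap.] One path runs from $X_{a,c}$ to $X_{b,d}$, and the other from $X_{b,c}$ to $X_{a,d}$.
\end{description}
\end{lemma}
\begin{proof}
Rows $a$ and $b$ give a pass. Let $uv$ be the chord. Suppose that $u$ lies on a step in the square $\{i,i+1\}\times\{j,j+1\}$, and $v$ on a step in the square $\{i',i'+1\}\times\{j',j'+1\}$, these being the squares of their cells. We will use only these steps and the fact that the directions of the columns alternate. The statement and the margins are symmetric under turning the rectangle upside down, so we may assume that $i\le i'$.

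\emph{Touch.} Define a route $U$ as follows. Start at $(a,c)$ and follow row $a$ to the down-column in $\{j-2,j-1\}$. Descend to the row where the step of $u$ begins, move right to that step, and take it. Then move right to the up-column in $\{j+1,j+2\}$, climb to row $a$, and follow it to $(a,d)$.

Define $L$ symmetrically. It starts at $(b,c)$, climbs the up-column in $\{j'-2,j'-1\}$, takes the step of $v$, descends the down-column in $\{j'+1,j'+2\}$, and ends at $(b,d)$.

Outside row $a$, the route $U$ stays in $[a,i+1]\times[j-2,j+2]$. Outside row $b$, the route $L$ stays in $[i',b]\times[j'-2,j'+2]$. As the chord is long, $U$ and $L$ are disjoint, and their lifts give a touch.

\emph{Swap.} The first path follows the lift of $U$ up to $u$, takes the chord, and follows the lift of $L$ from $v$. The steps it uses, wholly or in part, have their positions in
\begin{align*}
S={}&\bigl(\{a\}\times[c,j+2]\bigr)\cup\bigl([a,i+1]\times[j-2,j+2]\bigr)\\
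&\cup\bigl([i',b]\times[j'-2,j'+2]\bigr)\cup\bigl(\{b\}\times[j'-2,d]\bigr).
\end{align*}
It remains to find a route from $(b,c)$ to $(a,d)$ that avoids $S$. Let $c^*$ be the up-column in $\{c,c+1\}$ and $d^*$ the up-column in $\{d-1,d\}$. Then $c^*<\min(j,j')-2$ and $d^*>\max(j,j')+2$. Since the chord is long and $i\le i'$, one of the following cases applies.
\begin{itemize}
\item If $j'\ge j+7$, follow row $b$ to the up-column in $\{j+3,j+4\}$, climb to row $a$, and follow it to the end.
\item If $j'\le j-7$, climb column $c^*$ to row $i-1$ and move right to the down-column in $\{j'+3,j'+4\}$. Descend to row $i+2$, move right to $d^*$, climb to row $a$, and follow it to the end.
\item If $i'\ge i+7$, climb column $c^*$ to row $i+2$, move right to $d^*$, climb to row $a$, and follow it to the end.
\end{itemize}
In the first two cases, the middle column lies strictly between the intervals $[j-2,j+2]$ and $[j'-2,j'+2]$. In the last two cases, we use $a<i-1$ and $i+2<b$. In each case the route avoids all four parts of $S$.
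\end{proof}

\subsection{Linked sets and dense digraphs}\label{sec:dense}

\begin{lemma}[Linked subset]\label{lem:linked}
Let $\Bb$ be a bramble of order at least $2s$ in $G$, and let $Y$ meet every member of $\Bb$. Then there is a set $X\subseteq Y$ of size $s$ such that, for all $A,B\subseteq X$ with $|A|=|B|$, there is a linkage from $A$ to $B$ in $G$.
\end{lemma}
\begin{proof}
Call a vertex set \emph{big} if it contains a member of $\Bb$. We first observe:
\begin{equation}\label{eq:big}
\text{if $R$ is big, then every member of $\Bb$ that avoids $N^-(R)$ lies in $R$.}
\end{equation}
Indeed, such a member and a member contained in $R$ together induce a strongly connected subgraph. This subgraph meets $R$ and avoids $N^-(R)$, so it lies in $R$. The same statement holds for $N^+(R)$.

Call $X$ \emph{free} if every big set $R$ disjoint from $X$ satisfies $|N^-(R)|\ge|X|$ and $|N^+(R)|\ge|X|$. The empty set is free. We show that a free set $X\subseteq Y$ of size $x<s$ can be extended by a vertex of $Y$.

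Call $R$ \emph{tight} if it is big, disjoint from $X$, and has $|N^-(R)|=x$. The set $V(G)\setminus X$ is tight. Let $R$ and $R'$ be tight. Since $2x<2s$, some member of $\Bb$ avoids $N^-(R)\cup N^-(R')$, and by~\eqref{eq:big} it lies in $R\cap R'$. Thus $R\cap R'$ and $R\cup R'$ are both big and disjoint from $X$. By submodularity and the freeness of $X$, both are tight. Hence the intersection $R^-$ of all tight sets is tight. Define $R^+$ in the same way, using $N^+$.

Some member of $\Bb$ avoids $N^-(R^-)\cup N^+(R^+)$. It lies in $R^-\cap R^+$, and it contains a vertex $y\in Y$. Note that $y\notin X$. Every big set $R$ disjoint from $X$ with $|N^-(R)|\le x$ or $|N^+(R)|\le x$ contains $R^-$ or $R^+$, and hence contains $y$. So $X\cup\{y\}$ is free.

We thus obtain a free set $X\subseteq Y$ of size $s$. Suppose that $A,B\subseteq X$ have equal size and that there is no linkage from $A$ to $B$. By Menger's theorem, a set $Z$ with $|Z|<|A|$ meets all paths from $A$ to $B$. Choose a member $B_0\in\Bb$ that avoids $Z\cup X$. As $B_0$ is strongly connected, $G-Z$ has no path from $A$ to $B_0$ or no path from $B_0$ to $B$. By symmetry, assume the former.

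Put $Z'=Z\cup(X\setminus A)$, and let $R$ be the set of vertices that can reach $B_0$ in $G-Z'$. Then $R$ is big and disjoint from $X$, while $|N^-(R)|\le|Z'|<s$. This contradicts the freeness of $X$.
\end{proof}

The next lemma needs only a bound on out-degrees. This matters because we will apply it to a digraph defined by a linkage whose pairing of endpoints we cannot control.

\begin{lemma}[Dense digraphs]\label{lem:dense}
Let $k\ge2$, $0<q\le1$, and $n\ge2^{25}\cKT\, q^{-10}k\sqrt{\log k}$. Every digraph $H$ with $n$ vertices and minimum out-degree at least $qn$ has a bramble of size $k$ and congestion one in which every member has at least two vertices.
\end{lemma}
\begin{proof}
Put $d=qn$ and $\ell=4/q$. Let $\Ff$ be a maximal family of arc-disjoint cycles of length at most $\ell$, and let $m=|\Ff|$.

\emph{The family is large.} Let $H'$ be obtained from $H$ by deleting the arcs of the cycles in $\Ff$. By maximality and Theorem~\ref{thm:CS}, no nonempty subgraph of $H'$ has minimum out-degree at least $d/2$. We can therefore order the vertices as $v_1,\dots,v_n$ so that each has fewer than $d/2$ later out-neighbours in $H'$. Then $v_i$ is the tail of more than $d/2-(i-1)$ deleted arcs. Summing over $i\le d/4+1$ shows that at least $d^2/16$ arcs were deleted. Hence
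\begin{equation}\label{eq:m}
m\ge\frac{d^2}{16\ell}=\frac{q^3n^2}{64}.
\end{equation}

\emph{Many pairs are joined in both directions.} Choose one arc from each cycle of $\Ff$, and let $F$ be the set of these $m$ arcs. Let $d_F(v)$ be the number of arcs of $F$ entering $v$, and let $c(u,u')$ be the number of vertices $v$ with $uv,u'v\in F$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{u,u'}c(u,u')^2\ \ge\ \frac1{n^2}\Bigl(\sum_v d_F(v)^2\Bigr)^2\ \ge\ \frac{m^4}{n^4}.
\]
The left side counts the ordered pairs $(uv,u'v')\in F^2$ for which $uv'$ and $u'v$ also belong to $F$. If the cycles of $\Ff$ containing $uv$ and $u'v'$ are vertex-disjoint, these two further arcs join them in both directions.

Call two cycles of $\Ff$ \emph{friends} if they are vertex-disjoint and joined by an arc in each direction. Each vertex lies on at most $n$ cycles of $\Ff$, so each cycle meets at most $\ell n$ cycles of $\Ff$, itself included. By~\eqref{eq:m} and $n\ge2^{21}q^{-10}$, we have $m\ell n\le m^4/(2n^4)$. There are therefore at least $m^4/(2n^4)$ ordered pairs of friends.

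\emph{Passing to disjoint cycles.} Select each cycle of $\Ff$ independently with probability $\theta=1/(4\ell n)$. Retain the selected cycles that meet no other selected cycle, and let $J$ be the graph on the retained cycles in which friends are adjacent. Two given friends are both retained with probability at least $\theta^2(1-2\ell n\theta)=\theta^2/2$. Thus
\[
\mathbb{E}\bigl[2|E(J)|\bigr]\ge\frac{\theta^2m^4}{4n^4}
\qquad\text{and}\qquad
\mathbb{E}\bigl[|V(J)|\bigr]\le\theta m .
\]
For $\lambda=\theta m^3/(8n^4)$, the expectation of $2|E(J)|-\lambda|V(J)|$ is positive. So in some outcome $J$ is nonempty and has average degree greater than $\lambda$. By~\eqref{eq:m},
\[
\lambda\ \ge\ \frac{q^{10}n}{2^{25}}\ \ge\ \cKT k\sqrt{\log k}.
\]
By Theorem~\ref{thm:KT}, this graph $J$ has a $K_k$ minor. The cycles in each branch set together induce a strongly connected subgraph of $H$. These $k$ subgraphs are disjoint, and every two are joined in both directions.
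\end{proof}

\section{Main proofs}\label{sec:main}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume that the underlying graph of $G$ does not have the $r\times r$ grid as an induced minor.

\paragraph{Setup.}
By Theorem~\ref{thm:grid}, $G$ contains a wall of order $m=48k^2r$. Put $h=15r+8$. By Lemma~\ref{lem:chord}, every rectangle $[a,a+h]\times[c,c+h]$ of positions can be made into a station. For $p\in[k]$, call row $1+(p-1)h$ the $p$-th \emph{track}. All tracks exist, because $1+(k-1)h\le m$.

We move $k$ tokens from left to right, one on each track. A \emph{station of type $p$}, for $p\in[k-1]$, has track $p$ as its top row and track $p+1$ as its bottom row. We will use $3k(k-1)$ stations, placed in consecutive disjoint intervals of $h+1$ columns each. They fit, since $3k^2(h+1)\le72k^2r\le2m$.

At a station of type $p$, the tokens on tracks $p$ and $p+1$ follow one of the three pairs of paths from Lemma~\ref{lem:station}. All other tokens stay on their tracks, which avoid the rectangle. Between stations, every token stays on its track. Whatever choices we make, the tokens trace disjoint paths.

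\paragraph{Making every pair touch.}
The order of the tokens can be reversed by $\binom k2$ exchanges of neighbouring tokens, with each pair exchanged exactly once. For each of these exchanges in turn, say of tokens $x$ and $y$ on tracks $p$ and $p+1$, we use the next five stations, all of type $p$.

At the second and the fourth station we use a touch. Whether the tail of the chord lies on the upper or the lower path of a touch is a property of the station. So we can choose a pass or a swap at the first station so that, at the second, the chord goes from the path of $x$ to the path of $y$. Likewise we choose a pass or a swap at the third station so that, at the fourth, the chord goes from the path of $y$ to the path of $x$. At the fifth station we choose a pass or a swap so that the total effect of the five stations is to exchange $x$ and $y$.

After $5\binom k2$ stations, the paths of every two tokens are joined by an arc in each direction.

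\paragraph{Closing the cycles.}
We use $\binom k2$ further stations to undo the exchanges by swaps, in reverse order. This brings the number of stations to $6\binom k2=3k(k-1)$. Every token is now on its original track, and it follows that cycle of the wall back to its starting point. We obtain $k$ disjoint cycles, every two of which are joined in both directions.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Condition (iii) implies (i) by Theorems~\ref{thm:dichotomy} and~\ref{thm:grid}, and (i) trivially implies (ii).

Suppose that (iii) fails. We show that $\Cc$ contains $K_7$-minor-free graphs of arbitrarily large treewidth. Replacing every edge of such a graph by two opposite arcs gives a digraph of large directed treewidth, by Theorem~\ref{thm:duality}. It has no bramble of size $7$ and congestion one, since that would be a $K_7$ minor. So (ii) fails too.

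Let $W$ be a subgraph of a grid with large treewidth and all degrees in $\{2,3\}$. The graph obtained by subdividing every edge of $W$ once is an induced subgraph of a larger grid. Hence it is an induced minor of some $\Gamma\in\Cc$. Denote the branch sets by $X_w$ for $w\in V(W)$ and $X_e$ for $e\in E(W)$. We shrink them in two steps.

First, for $e=uv$, replace $X_e$ by a shortest path in $\Gamma[X_e]$ from a neighbour of $X_u$ to a neighbour of $X_v$. This path is induced. Only its first vertex $x_{e,u}$ has neighbours in $X_u$, and only its last vertex $x_{e,v}$ has neighbours in $X_v$.

Second, for $w\in V(W)$, put $T_w=\{x_{e,w}:e\ni w\}$ and choose a neighbour in $X_w$ of each vertex of $T_w$. Let $P$ be a shortest path in $\Gamma[X_w]$ between the first two chosen vertices. If there is a third, let $Q$ be a shortest path in $\Gamma[X_w]$ from it to $P$. Replace $X_w$ by the union of these paths. At most one vertex of $Q$ outside $P$ has neighbours in $P$. So deleting at most one vertex from the new $X_w$ leaves an induced forest.

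Let $\Gamma'\in\Cc$ be induced by the new branch sets. It has $W$ as a minor, so its treewidth is large. For each $w$, let $\Gamma_w$ be $\Gamma[X_w\cup T_w]$ with $T_w$ made into a clique. Deleting at most four vertices from $\Gamma_w$ leaves a forest, so $\Gamma_w$ has treewidth at most $5$ and no $K_7$ minor. The paths $X_e$ together with the cliques $T_w$ form a planar graph, because $W$ is planar and subcubic. Finally, $\Gamma'$ is a subgraph of the graph obtained by gluing each $\Gamma_w$ to this planar graph along the clique $T_w$. Gluing along cliques creates no $K_7$ minor, so $\Gamma'$ has none.
\end{proof}

\subsection{The tight bound}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We prove (a) first.

\paragraph{Setup.}
Put
\[
p=\frac1{32\alpha},\qquad q=\frac p2,\qquad
n=\Bigl\lceil2^{25}\cKT\, q^{-10}k\sqrt{\log k}\Bigr\rceil,\qquad s=32\alpha n .
\]
Then $s=\Oh(\alpha^{11}k\sqrt{\log k})$. For a suitable constant $C$, Theorem~\ref{thm:duality} gives a bramble $\Bb$ of order at least $2s$ in $G$.

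Take a tree decomposition of the underlying graph in which no bag contains an independent set of size $\alpha+1$. For each member of $\Bb$, the bags meeting it form a subtree, and any two of these subtrees intersect. By the Helly property, some bag $Y$ meets every member of $\Bb$. Let $X\subseteq Y$ be the set of size $s$ given by Lemma~\ref{lem:linked}.

\paragraph{A dense pair.}
By Tur\'an's theorem, $G[X]$ has at least $s(s-\alpha)/(2\alpha)\ge s^2/(4\alpha)$ arcs. A random partition shows that $X$ splits into sets $A_0$ and $B_0$ with at least $s^2/(16\alpha)=2ps^2$ arcs from $A_0$ to $B_0$. In particular, $|B_0|\ge2ps\ge n$.

By averaging, some $B\subseteq B_0$ of size $n$ receives at least $2psn$ arcs from $A_0$. The vertices of $A_0$ with fewer than $pn$ out-neighbours in $B$ account for at most $psn$ of these arcs, and every other vertex accounts for at most $n$. Hence there is a set $A\subseteq A_0$ of size $ps=n$ in which every vertex has at least $pn$ out-neighbours in $B$.

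\paragraph{Closing the pair.}
By the choice of $X$, there is a linkage $L_1,\dots,L_n$ from $B$ to $A$. Define a digraph $H$ on $[n]$ with an arc $ij$, for $i\ne j$, whenever $G$ has an arc from the last vertex of $L_i$ to the first vertex of $L_j$. However the linkage pairs its endpoints, $H$ has minimum out-degree at least $pn-1\ge qn$.

Apply Lemma~\ref{lem:dense} to $H$. In each member of the resulting bramble, replace every vertex $i$ by the path $L_i$ and every arc by the corresponding arc of $G$. Each member has at least two vertices, so each of its vertices has an entering and a leaving arc within the member. The resulting subgraphs of $G$ are therefore strongly connected. They are disjoint, and every two are joined in both directions. This proves (a).

\paragraph{The lower bound.}
Let $T$ be a uniformly random tournament on $n=\lfloor\frac13k\sqrt{\log k}\rfloor$ vertices. Fix $k$ disjoint nonempty vertex sets. At least $k/2$ of them have size at most $2n/k\le\frac23\sqrt{\log k}$. For two of these small sets, the probability that there is no arc from the first to the second is at least $2^{-\frac49\log k}\ge k^{-1/2}$. These events are independent for different unordered pairs of sets. So the probability that all pairs are joined in both directions is at most $\exp(-\Omega(k^{3/2}))$. There are at most $(k+1)^n=\exp(\Oh(k\log^{3/2}k))$ choices for the sets. Thus, with probability tending to one, $T$ has no bramble of size $k$ and congestion one.

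Also with probability tending to one, there is an arc from $S$ to $S'$ for all disjoint sets $S,S'$ of size at least $n/10$, since the failure probability is at most $4^n2^{-n^2/100}$. Fix a tournament $T$ with both properties.

Let $|Z|\le n/10$, and suppose that all strong components of $T-Z$ have at most $n/2$ vertices. Order them topologically, and take the shortest initial segment with at least $n/10$ vertices. It has at most $6n/10$ vertices, so at least $3n/10$ vertices follow it. None of them sends an arc back to the segment, which is a contradiction.

Hence the strongly connected subgraphs of $T$ with more than $n/2$ vertices form a bramble of order greater than $n/10$. By Theorem~\ref{thm:duality}, $\dtw(T)=\Omega(k\sqrt{\log k})$.
\end{proof}

\subsection{Butterfly minors}

\begin{proof}[Proof of Corollary~\ref{cor:EP}]
For (a), take a bramble of size $2h$ and congestion one, and name its members $B_v^-$ and $B_v^+$ for $v\in V(H)$. For every arc $uv$ of $H$, keep one arc of $G$ from $B_u^+$ to $B_v^-$. For every vertex $v$, keep one arc $x_vy_v$ from $B_v^-$ to $B_v^+$, a spanning in-tree of $B_v^-$ rooted at $x_v$, and a spanning out-tree of $B_v^+$ rooted at $y_v$. Delete everything else. Each arc of an in-tree, and each arc $x_vy_v$, is the only arc leaving its tail. Each arc of an out-tree is the only arc entering its head. Contracting all these arcs yields $H$.

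For (b), suppose first that $\dtw(G)\ge f_\Cc(2hm)$. Applying (a) to the disjoint union of $m$ copies of $H$ gives the $m$ disjoint subgraphs. Otherwise, apply Lemma~\ref{lem:AKKW} with $w=f_\Cc(2hm)-1$.
\end{proof}

\end{document}
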